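\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{P}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A defect relation for iterated sumsets of analytic images}
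\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A \subset \R$ be a Borel set with $\Hd A > s > 0$. The defect of an analytic function $f$ is the amount by which the packing dimension of the iterated sumsets of $f(A)$ falls short of $1$. We prove that
\[ \sum_{i} \defect_{A}(f_{i}) \leq C(s) \]
whenever the derivatives $f_{i}'$ are linearly independent. In particular, the iterated product sets of $A + c$ have packing dimension tending to $1$ for all but countably many $c$. The proof gives a Fourier estimate for Frostman measures on curves in $\R^{d}$ whose exponent is independent of $d$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the growth of fractal sets under repeated addition. For $B \subset \R$ and $k \in \N$, write
\[ kB := \{b_{1} + \dots + b_{k} : b_{i} \in B\} \quad \text{and} \quad B^{(k)} := \{b_{1}\cdots b_{k} : b_{i} \in B\}. \]
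The sets $kB$ need not grow: Erd\H{o}s and Volkmann \cite{EV} constructed Borel subgroups of $\R$ of every dimension. The sum-product phenomenon says that such structure does not survive a nonlinear change of variable. We consider a strong form of this principle. Given a set $A$ of positive dimension, for how many analytic functions $f$ can the dimension of $kf(A)$ stay bounded away from $1$?

\begin{definition}[Defect] Let $U \subset \R$ be an open interval, and let $A \subset U$ be non-empty. The \emph{defect} of $f \colon U \to \R$ on $A$ is
\[ \defect_{A}(f) := 1 - \lim_{k \to \infty} \Pd (kf(A)), \]
where $\Pd$ is packing dimension. \end{definition}

Our main result answers the question with a bound of the same shape as Nevanlinna's defect relation. No regularity is assumed of $A$.

\begin{thm}\label{thm:main} For every $s \in (0,1)$ there is $C(s) < \infty$ with the following property. Let $U \subset \R$ be an open interval, and let $A \subset U$ be a Borel set with $\Hd A > s$. Let $\{f_{i}\}$ be any family of real analytic functions on $U$ with linearly independent derivatives. Then
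\begin{equation}\label{eq:defect} \sum_{i} \defect_{A}(f_{i}) \leq C(s). \end{equation} \end{thm}

For example, if $A \subset (0,\infty)$, then the powers $\{\theta^{c} : \theta \in A\}$ generate an additive group of packing dimension $1$ for all but countably many $c$. The functions $\log |\theta + c|$ give a sum-product theorem.

\begin{cor}\label{cor:shifts} If $A \subset \R$ is a Borel set with $\Hd A > s > 0$, then
\[ \sum_{c \in \R} \Big(1 - \lim_{k \to \infty} \Pd (A + c)^{(k)}\Big) \leq C(s). \]
In particular, $\Pd (A + c)^{(k)} \to 1$ for all but countably many $c \in \R$. \end{cor}

Apart from the value of $C(s)$, these results cannot be improved. Every non-negative sequence with sum less than $1 - s$ is dominated by a sequence of defects, and packing dimension cannot be replaced by Hausdorff dimension; see Section \ref{s:examples}.

Theorem \ref{thm:main} follows from a Fourier estimate. A smooth curve $\Gamma \colon [0,1] \to \R^{d}$ is \emph{non-degenerate} if $\Gamma',\dots,\Gamma^{(d)}$ span $\R^{d}$ at every point. A measure $\sigma$ on $\R$ is \emph{$s$-Frostman} if $\sigma(B(\theta,r)) \lesssim r^{s}$ for all $\theta$ and $r$. We write $e(z) := e^{2\pi i z}$.

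\begin{thm}\label{thm:fourier} For every $s \in (0,1)$ there is $C(s) < \infty$ with the following property. For every $d \in \N$ and every non-degenerate curve $\Gamma$ in $\R^{d}$ there is $p \geq 1$ such that
\begin{equation}\label{eq:fourier} \int_{|\xi| \leq R} \Big| \int e(\xi \cdot \Gamma(\theta)) \, d\sigma(\theta) \Big|^{p} \, d\xi \lesssim R^{C(s)}, \qquad R \geq 1, \end{equation}
for all $s$-Frostman probability measures $\sigma$ on $[0,1]$. The implicit constant depends only on $\Gamma$, $s$, and the Frostman constant of $\sigma$. \end{thm}

The point is that $C(s)$ does not depend on $d$. The same method gives a stronger conclusion than full dimension, at the price of a larger exceptional set.

\begin{thm}\label{thm:decay} Let $U,V \subset \R$ be open intervals, and let $\varphi \colon U \times V \to \R$ be real analytic. Assume that the functions $\varphi(\cdot,c)$, $c \in V$, span an infinite-dimensional space. Let $A \subset U$ be a Borel set with $\Hd A > 0$. Then, for all $c \in V$ outside a set of Hausdorff dimension zero, $\varphi(A,c)$ supports a probability measure with polynomial Fourier decay. In particular, $k\varphi(A,c)$ contains an interval for some $k$. \end{thm}

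\subsection{Previous work}
Edgar and Miller \cite{EM} and Bourgain \cite{Bo} proved that a proper Borel subring of $\R$ has dimension zero. Quantitative versions follow from the Furstenberg set theorem of Ren and Wang \cite{RW}. In such results, growth to full dimension comes from using addition and multiplication together. With a single operation, growth to full dimension holds under regularity assumptions on $A$, such as positive lower dimension; see Fraser, Howroyd and Yu \cite{FHY}. For finite sets of rationals, unbounded growth of iterated sums or products is due to Bourgain and Chang \cite{BC}, and the analogue for products of shifts to Hanson, Roche-Newton and Zhelezov \cite{HRZ}.

The closest results to Corollary \ref{cor:shifts} come from projection theory. The set $(A + c)^{(k)}$ is obtained by evaluating the polynomials $\prod_{i \leq k}(a_{i} + \cdot)$ at $c$, and these form a set of dimension at least $k\Hd A$. Hence the restricted projection theorem of Gan, Guo and Wang \cite{GGW} gives full dimension for large $k$ and \emph{Lebesgue almost every} $c$; see also Jeon and Oh \cite{JO} for positive measure. Hong, Liang and Shen \cite{HLS} study the interior of products with independently chosen shifts. Corollary \ref{cor:shifts} replaces a null set of exceptions by a countable one. As far as we know, it was open whether the number of shifts with defect at least $\frac{1}{2}$ must be finite.

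In the plane, the optimal exponent in \eqref{eq:fourier} for the parabola is $2 - \min\{3s,1 + s\}$, up to an arbitrarily small loss. This is due to Orponen, Puliatti and Py\"or\"al\"a \cite{OPP}. Their bound was extended to other curves in \cite{OPY}, and to $p = 6$ in \cite{L6}. In $\R^{d}$, the elementary bound from transversality is $d(1 - s)$. We are not aware of an earlier exponent which is $o(d)$ for fixed small $s$. For a lower bound, let $\sigma$ be uniform on the $cR^{-1}$-neighbourhood of $N^{-1}\Z$ in $[0,1]$, where $N = R^{s} \in \N$ and $c$ is small. For $\Gamma(\theta) = (\theta,\dots,\theta^{d})$, the inner integral in \eqref{eq:fourier} has size $\gtrsim 1$ near $\prod_{j} N^{j}\Z$. Therefore
\[ C(s) \geq \sum_{j \geq 1} (1 - js)_{+} \geq \frac{1 - s}{2s} \]
in Theorem \ref{thm:fourier}. Our proof uses compactness and gives no explicit upper bound.

Fourier decay of nonlinear images is known for self-similar measures, by work of Kaufman \cite{Ka}, Algom, Chang, Wu and Wu \cite{ACWW}, and Baker and Banaji \cite{BB}. For arbitrary sets, Ekstr\"om \cite{Ek} obtained decay under random diffeomorphisms of finite smoothness. Theorem \ref{thm:decay} treats arbitrary sets with a single analytic parameter.

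Our technical result, Proposition \ref{prop:main}, is a restricted projection estimate for Frostman measures on the parameter interval. It may be compared with \cite{GGW} for Lebesgue measure, with \cite{GGM} in $\R^{3}$, and with the work of Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, where the parameters are non-concentrated at most scales.

\subsection{Proof outline}
View each frequency $\xi$ as a function $\xi \cdot \Gamma'$. If the Fourier transform is large on a set of dimension $M$, we obtain an $M$-dimensional family of functions. Plancherel's theorem on short arcs shows that, at typical points of $\spt \sigma$, the first $K$ Taylor coefficients of these functions fail to have full dimension $K$. Here $K$ depends only on $s$. We must show that this is impossible for large $M$.

Let $\delta^{-\psi(t,g)}$ be the number of functions in the family that can be told apart, with accuracy $\delta^{t}$, on a typical interval of length $\delta^{g}$. The derivative $\partial_{t}\psi$ splits into contributions $q_{j} \in [0,1]$ from the Taylor coefficients. If $g$ is regarded as time, submodularity of entropy says that $q_{j}$ is the density of particles which move with speed $j$ and can only slow down. At times when $\sigma$ branches, the planar theorem of Ren and Wang forces the sequence $q_{0},q_{1},\dots$ to fall from $1$ to $0$ in boundedly many steps. The proof then has three parts.
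\begin{enumerate}
\item An interaction estimate gives $\psi \gtrsim M$ at time $g \sim 1/M$. Only $O(M)$ Taylor coefficients matter at this time, so the family carries a positive proportion of the largest possible entropy.
\item We reveal the functions on subintervals, one at a time. Since a polynomial cannot be small on many subintervals without being small on the whole interval, the positive proportion passes to an arbitrarily short range of $t$ below a prescribed level $a$.
\item We choose $a$ so that the first $K$ coefficients are deficient near $a$. As $M \to \infty$, compensated compactness shows that the proportion near $a$ is negligible. This contradicts (2).
\end{enumerate}

Several ingredients are borrowed. Lipschitz branching functions are standard; see \cite{KS,RW}. Submodularity appears in projection problems in the work of B\'enard and He \cite{BH}. The estimate in (1) is modelled on Bony's functional \cite{Bony}. Part (3) applies the method of Murat and Tartar \cite{Ev,Ta} to a discrete version of the kinetic equation of Lions, Perthame and Tadmor \cite{LPT}. The use of H\"older's inequality in the proof of Theorem \ref{thm:decay} follows Vinogradov's treatment of bilinear sums.

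\section{Preliminaries}

\subsection{Notation and limits}
Balls are closed. We write $|S|_{\delta}$ for the $\delta$-covering number of $S$, and $|S|$ for cardinality or Lebesgue measure. The sections of $G \subset \R^{d} \times \R$ are $G_{x} := \{\theta : (x,\theta) \in G\}$ and $G^{\theta} := \{x : (x,\theta) \in G\}$. Coordinates of $\bt \in \R^{d}$ are indexed by $0,\dots,d - 1$, and $e_{j}$ is the standard basis.

We will argue with sequences of counterexamples. Sets, points and measures depend on a suppressed index along which $\delta \to 0$, whereas the curve, the dimension $d$, and all exponents are fixed. Limits in this index are taken along a fixed non-principal ultrafilter. Put
\[ \val (b) := \lim \frac{\log |b|}{\log \delta} \in [-\infty,\infty]. \]
We write $b \lessapprox b'$ if $\val(b/b') \geq 0$, and $b \approx b'$ if $\val(b/b') = 0$. An assertion about all points of a set refers to all sequences of points, and therefore holds uniformly.

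\subsection{Boxes and Newton polygons}
Let $\gamma := \Gamma'$, where $\Gamma$ is a non-degenerate curve in $\R^{d}$, extended smoothly to a neighbourhood of $[0,1]$. For $x,\bt \in \R^{d}$, put $f_{x}(\theta) := x \cdot \gamma(\theta)$ and
\[ B_{\theta}(\bt) := \{x \in \R^{d} : |f_{x}^{(j)}(\theta)| \leq \delta^{t_{j}} \text{ for } 0 \leq j < d\}. \]
By non-degeneracy, $|x| \sim \max_{j < d} |f_{x}^{(j)}(\theta)|$. Suppose that $0 \leq t_{j} - t_{j + 1} \leq g$ for all $j$, and $|\theta - \theta'| \leq \delta^{g}$. For $x \in B_{\theta}(\bt)$, Taylor's formula gives
\[ |f_{x}^{(j)}(\theta')| \lesssim \sum_{j \leq i < d} \delta^{(i - j)g + t_{i}} + \delta^{(d - j)g + t_{d - 1}} \lesssim \delta^{t_{j}}. \]
Under these assumptions, therefore,
\begin{equation}\label{eq:boxes} B_{\theta}(\bt) \subset CB_{\theta'}(\bt). \end{equation}
This applies in particular to the vectors
\[ \bp(t,g) := (t,t - g,\dots,t - (d - 1)g). \]

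For bounded $x$, define
\[ V_{x,\theta}(g) := \min_{0 \leq j < d} \big(\val (f_{x}^{(j)}(\theta)) + jg\big), \qquad g \geq 0. \]
Unless it is identically $+\infty$, this function is non-negative, non-decreasing, concave and piecewise linear. We denote its left and right derivatives by $n^{-}_{x,\theta}$ and $n^{+}_{x,\theta}$. By \eqref{eq:boxes},
\begin{equation}\label{eq:sameV} V_{x,\theta} = V_{x,\theta'} \text{ on } [0,g] \quad \text{if } |\theta - \theta'| \leq \delta^{g}. \end{equation}

\begin{lemma}\label{l:roots} Let $g > 0$, and let $\theta_{1},\dots,\theta_{m}$ satisfy $|\theta_{i} - \theta_{l}| \approx \delta^{g}$ for $i \neq l$. If $V_{x,\theta_{1}}$ is finite, then
\[ \sum_{i = 1}^{m} n^{+}_{x,\theta_{i}}(g) \leq n^{-}_{x,\theta_{1}}(g). \] \end{lemma}

\begin{proof} We may assume $|x| = 1$. By Taylor's formula and the equivalence of norms on polynomials,
\[ V_{x,\theta}(r) = \val \Big( \sup_{B(\theta,\delta^{r})} |f_{x}| \Big) \leq (d - 1)r, \qquad r > 0. \]
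For $\theta = \theta_{i}$ and $r \in [g/2,2g]$, we may replace $f_{x}$ here by its Taylor polynomial $P$ of degree $4d$ at $\theta_{1}$, because the error is $\lessapprox \delta^{2dg}$. Factorise $P = b\prod_{\zeta}(\cdot - \zeta)$ over $\mathbb{C}$. The supremum of $|P|$ on $B(\theta,\delta^{r})$ is comparable to $|b|\prod_{\zeta} \max\{\delta^{r},|\theta - \zeta|\}$. Thus $n_{x,\theta_{i}}^{+}(g)$ counts the roots with $\val(\theta_{i} - \zeta) > g$, and $n^{-}_{x,\theta_{1}}(g)$ counts those with $\val(\theta_{1} - \zeta) \geq g$. The former sets are disjoint subsets of the latter. \end{proof}

\subsection{Uniform configurations}
We use the following packing fact without further mention. Let $B' \subset B$ be symmetric convex bodies. If $\mu(x + B') \geq b'$ and $\mu(x + 3B) \leq b$ for all $x \in S$, then the intersection of $S$ with any translate of $B$ is covered by $O_{d}(b/b')$ translates of $B'$.

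\begin{definition} Let $\nu$ be a Borel probability measure on $[0,1]$. A set $\Theta$ with $\nu(\Theta) \gtrapprox 1$ is \emph{uniform}, with \emph{branching function} $F$, if
\[ \nu(B(\theta,\delta^{g})) \approx \delta^{F(g)}, \qquad \theta \in \Theta, \, g \in [0,1]. \]
Given such a set, a \emph{configuration at level} $g_{0} \in [0,1)$ consists of a set $Y \subset [0,1]^{d}$ with $1 \leq |Y| \leq \delta^{-O(1)}$, an interval $I$ of length $\delta^{g_{0}}$, and a Borel set $G \subset Y \times (\Theta \cap I)$ such that
\[ (\mu \times \nu)(G) \gtrapprox \delta^{F(g_{0})}. \]
Here $\mu$ is the uniform probability measure on $Y$. The configuration is \emph{uniform}, with \emph{profile} $h$, if
\begin{equation}\label{eq:profile} \mu(x + B_{\theta}(\bt)) \approx \delta^{h(\bt)}, \qquad (x,\theta) \in G, \, \bt \in \R^{d}. \end{equation} \end{definition}

A function $h \colon \R^{d} \to \R$ will be called \emph{admissible} if it is non-decreasing and $1$-Lipschitz in each variable, and submodular:
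\[ h(\bt \vee \bt') + h(\bt \wedge \bt') \leq h(\bt) + h(\bt'). \]

\begin{lemma}\label{l:uniform} \textup{(a)} If $(\mu \times \nu)(G) \gtrapprox 1$, there is a uniform set $\Theta$ such that $G \cap (Y \times \Theta)$ is a configuration at level $0$. Its branching function is non-decreasing and $1$-Lipschitz, and $F(0) = 0$.

\textup{(b)} Every configuration becomes uniform after passing to a subset of $G$. The profile $h$ is admissible, $h(0) = 0$, and $h$ is independent of $t_{j}$ in the range $t_{j} \leq 0$. \end{lemma}

\begin{proof} We prove (b) first, assuming the stated properties of $F$. Enumerate $\mathbb{Q}^{d}$. Classify the pairs $(x,\theta) \in G$ by the values of $\log_{\delta} \mu(x + B_{\theta}(\bt))$, to accuracy $1/N$, at the first $N$ vectors $\bt$. If $N \to \infty$ slowly, there are $\lessapprox 1$ classes. Keep the heaviest one. This gives \eqref{eq:profile} for rational $\bt$.

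Since $\nu(I) \lessapprox \delta^{F(g_{0})}$, there is $\theta$ with $\mu(G^{\theta}) \gtrapprox 1$. Let $X$ be uniformly distributed on $G^{\theta}$. For each $j$, record the dyadic interval of length $2^{\lfloor t_{j}\log_{2} \delta \rfloor}$ containing $f_{X}^{(j)}(\theta)$. Divide the joint Shannon entropy of these intervals by $\log (1/\delta)$, and call the limit $\bar{h}(\bt)$. By the basic entropy inequalities, $\bar{h}$ has all the properties claimed for $h$.

Let $\bt$ and $\epsilon > 0$ be rational, and write $\mathbf{1} = (1,\dots,1)$. Each outcome has probability $\lessapprox \delta^{h(\bt - \epsilon \mathbf{1})}$, and there are $\lessapprox \delta^{-h(\bt + \epsilon \mathbf{1})}$ outcomes. So $h(\bt - \epsilon\mathbf{1}) \leq \bar{h}(\bt) \leq h(\bt + \epsilon\mathbf{1})$. As $\bar{h}$ is continuous, $h = \bar{h}$ on $\mathbb{Q}^{d}$. Monotonicity extends \eqref{eq:profile} to all $\bt$.

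For (a), discard the points with $\nu(B(\theta,\delta)) < \delta^{2}$, which have total mass $O(\delta)$. Then run the same argument in one dimension, with $X$ distributed according to the normalised restriction of $\nu$ to the chosen class. \end{proof}

By continuity, \eqref{eq:profile} remains true if the box is dilated by a constant. Hence, for $\bt \leq \bt'$,
\begin{equation}\label{eq:cover} G^{\theta} \cap (z + B_{\theta}(\bt)) \text{ is covered by} \lessapprox \delta^{h(\bt) - h(\bt')} \text{ translates of } B_{\theta}(\bt'). \end{equation}
Similarly, for $g \leq g' \leq 1$, the part of $\Theta$ in an interval of length $\delta^{g}$ has $\delta^{g'}$-covering number $\lessapprox \delta^{F(g) - F(g')}$.

\subsection{Admissible functions along a plane}
We need the gradient of a profile on the plane $\{\bp(t,g)\}$, which is a null set when $d \geq 3$. Submodularity makes this meaningful. Let $h_{\epsilon}$ denote a standard mollification of $h$.

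\begin{lemma}\label{l:trace} Let $h$ be admissible. There are functions $q_{j} \colon \R^{2} \to [0,1]$ and non-negative Radon measures $m_{ij}$ on $\R^{2}$ with the following properties.
\begin{enumerate}
\item $(\partial_{j}h_{\epsilon}) \circ \bp \to q_{j}$ in $L^{1}_{\mathrm{loc}}$ as $\epsilon \to 0$.
\item Along some sequence $\tau \to 0$, for almost every $(t,g)$,
\[ h(\bp(t,g) + \tau \bz) - h(\bp(t,g)) = \tau \sum_{j} q_{j}(t,g)z_{j} + o(\tau) \]
locally uniformly in $\bz \in \R^{d}$.
\item For all $\chi_{0},\dots,\chi_{d - 1} \in \R$, in the sense of distributions,
\begin{equation}\label{eq:kinetic} \sum_{j} \chi_{j}(\partial_{g} + j\partial_{t})q_{j} = -\sum_{i < j} (j - i)(\chi_{j} - \chi_{i})m_{ij}. \end{equation}
\end{enumerate} \end{lemma}

\begin{proof} Put $q_{j}^{\epsilon,\bz} := \partial_{j}h_{\epsilon}(\bp + \bz)$ and $m_{ij}^{\epsilon,\bz} := -\partial_{i}\partial_{j}h_{\epsilon}(\bp + \bz)$ for $i \neq j$. These are functions of $(t,g)$, and $m_{ij}^{\epsilon,\bz} \geq 0$ by submodularity. The chain rule gives
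\[ (\partial_{g} + j\partial_{t})q_{j}^{\epsilon,\bz} = \sum_{i \neq j} (i - j)m_{ij}^{\epsilon,\bz}, \]
so \eqref{eq:kinetic} holds for these functions. Take $\chi_{j} = j$ and integrate against a cut-off function. This shows that $m_{ij}^{\epsilon,\bz}$ is bounded in $L^{1}(\Omega)$ for every bounded $\Omega \subset \R^{2}$, uniformly in $\epsilon$ and $\bz$.

Consequently, the maps $\bz \mapsto q_{j}^{\epsilon,\bz}$ are uniformly Lipschitz from the hyperplane $\{z_{j} = 0\}$ to $L^{1}(\Omega)$. By the theorems of Lebesgue and Fubini, they converge to $\partial_{j}h(\bp + \bz)$ for almost every $\bz$ in this hyperplane. Hence they converge on the whole hyperplane, to a Lipschitz map. Adding a multiple of $(1,\dots,1)$ to $\bz$ only translates the variable $t$. So the limit $q_{j}^{\bz}$ exists for all $\bz \in \R^{d}$, depends continuously on $\bz$, and equals $\partial_{j}h(\bp + \bz)$ for almost every $\bz$.

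Set $q_{j} := q_{j}^{0}$. Then (1) holds, and (3) follows by taking weak limits of $m_{ij}^{\epsilon,0}$. For every $N$, continuity at $\bz = 0$ gives
\[ \int_{\Omega} \int_{|\bz| \leq N} |\partial_{j}h(\bp + \tau\bz) - q_{j}| \, d\bz \, dt \, dg \to 0 \quad \text{as } \tau \to 0. \]
Along a diagonal subsequence, the inner integrals tend to zero for almost every $(t,g)$. Since $h$ is Lipschitz, this implies (2). \end{proof}

For a profile $h$, we write
\[ \psi := h \circ \bp \quad \text{and} \quad w_{l} := \sum_{j} j^{l}q_{j}, \quad l = 0,1,2. \]
Lemma \ref{l:trace}(1) shows that $\partial_{t}\psi = w_{0}$ and $\partial_{g}\psi = -w_{1}$.

\subsection{Ren and Wang's theorem}
A bounded set $P$ is a \emph{$(\rho,\alpha,C)$-set} if $|P \cap B(z,r)|_{\rho} \leq Cr^{\alpha}|P|_{\rho}$ for all $z$ and $r \in [\rho,1]$. A \emph{dyadic $\rho$-tube} is the union of the lines whose slope and intercept lie in a given dyadic $\rho$-square, the slope being in $[-1,1]$. The following is \cite[Theorem 4.1]{RW}.

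\begin{thm}[Ren--Wang]\label{thm:RW} For $\alpha \in (0,2]$, $\beta \in (0,1]$ and $\epsilon > 0$ there is $\eta > 0$ such that the following holds for small dyadic $\rho$. Let $\mathcal{P}$ be a $(\rho,\alpha,\rho^{-\eta})$-set of dyadic $\rho$-squares in the unit square. For each $p \in \mathcal{P}$, let $\mathcal{T}(p)$ be a family of $\sim N$ dyadic $\rho$-tubes meeting $p$, whose slopes form a $(\rho,\beta,\rho^{-\eta})$-set. Then
\[ \Big| \bigcup_{p \in \mathcal{P}} \mathcal{T}(p) \Big| \gtrsim N\rho^{\epsilon - \min\{\alpha,(\alpha + \beta)/2,1\}}. \] \end{thm}

We apply it to two consecutive Taylor coefficients.

\begin{lemma}\label{l:sorted} Let $h$ be the profile of a uniform configuration at level $g_{0}$. For almost every $(t,g) \in \R \times (g_{0},1)$ with $F'(g) > 0$, and for all $j < d - 1$,
\begin{equation}\label{eq:sorted} q_{j} = 1 \quad \text{or} \quad q_{j + 1} \leq (q_{j} - F'(g))_{+}. \end{equation} \end{lemma}

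\begin{proof} Fix $(t,g)$ such that Lemma \ref{l:trace}(2) holds and $\beta := F'(g) > 0$. We may assume $\alpha := q_{j} + q_{j + 1} > 0$. Take a small $\tau$ from the sequence in that lemma. In this proof, $o(1)$ refers to the limit $\tau \to 0$, which is taken last. Put
\[ \rho := \delta^{\tau}, \qquad \bt := \bp(t,g) + \tau \sum_{i > j + 1} e_{i}, \qquad \be := e_{j} + e_{j + 1}. \]
For $0 \leq r \leq \tau$, the consecutive differences of $\bt + r\be$ lie in $[0,g]$, so \eqref{eq:boxes} applies.

By pigeonholing, there is an interval $J$ of length $\delta^{g}$ with $(\mu \times \nu)(G \cap (Y \times J)) \gtrapprox \delta^{F(g)}$. Hence there is $Y' \subset Y$ with $\mu(Y') \gtrapprox 1$ and $\nu(G_{x} \cap J) \gtrapprox \delta^{F(g)}$ for $x \in Y'$. Fix $\theta_{0} \in J \cap \Theta$. By \eqref{eq:boxes},
\begin{equation}\label{eq:local} \mu(x + B_{\theta_{0}}(\bt + r\be)) \approx \delta^{h(\bt + r\be)}, \qquad x \in Y', \, 0 \leq r \leq \tau. \end{equation}
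In particular, some translate $Q = x_{0} + B_{\theta_{0}}(\bt)$ satisfies $\mu(Y' \cap Q) \gtrapprox \delta^{h(\bt)}$. Define
\[ \iota(x) = (z_{1},z_{2}) := \big(\delta^{-t_{j}}f^{(j)}_{x - x_{0}}(\theta_{0}),\, \delta^{-t_{j + 1}}f^{(j + 1)}_{x - x_{0}}(\theta_{0})\big). \]
Then $\iota(Q) = [-1,1]^{2}$. For $x \in CQ$ and $\theta = \theta_{0} + b\delta^{g} \in J$, Taylor's formula gives
\begin{equation}\label{eq:linear} \delta^{-t_{j}}f^{(j)}_{x - x_{0}}(\theta) = z_{1} + bz_{2} + O(\rho). \end{equation}

Let $\mathcal{P}$ consist of the $\rho$-squares meeting $\iota(Y' \cap Q)$; rounding $\rho$ to a dyadic number and rescaling to the unit square are harmless. By \eqref{eq:local}, $|\mathcal{P}| \gtrapprox \delta^{h(\bt) - h(\bt + \tau\be)}$, and a $\delta^{r}$-square contains $\lessapprox \delta^{h(\bt + r\be) - h(\bt + \tau\be)}$ members of $\mathcal{P}$. So $\mathcal{P}$ is a $(\rho,\alpha,\rho^{-o(1)})$-set.

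For $p \in \mathcal{P}$, choose $x \in Y' \cap Q$ with $\iota(x) \in p$. Choose $N \approx \delta^{F(g) - F(g + \tau)}$ points $\theta_{0} + b\delta^{g} \in G_{x} \cap J$ with $\rho$-separated values of $b$, where $N$ is independent of $p$. These values form a $(\rho,\beta,\rho^{-o(1)})$-set. Let $\mathcal{T}(p)$ consist of the dyadic tubes of the corresponding lines $z_{1} + bz_{2} = \mathrm{const}$ through $\iota(x)$, viewed as graphs over the $z_{2}$-axis.

Altogether, $\lessapprox N$ slopes occur. Consider a tube arising from $(x,\theta) \in G$. The set $x + B_{\theta}(\bt + \tau e_{j})$ lies in $CQ$ and has mass $\approx \delta^{h(\bt + \tau e_{j})}$. By \eqref{eq:linear}, $\iota$ maps it into the $O(\rho)$-neighbourhood of the line defining the tube. Since $\mu(CQ) \lessapprox \delta^{h(\bt)}$, there are at most $\rho^{-q_{j} - o(1)}$ tubes with any given slope. Theorem \ref{thm:RW} now yields $q_{j} \geq \min\{\alpha,(\alpha + \beta)/2,1\}$, which is \eqref{eq:sorted}. \end{proof}

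\subsection{Compensated compactness}
We also need the div-curl lemma, combined with Murat's lemma; see \cite[Chapters 1 and 5]{Ev} or \cite{Ta}.

\begin{thm}[Murat, Tartar]\label{thm:divcurl} Let $A_{n},B_{n},A_{n}',B_{n}'$ converge weak-$*$ in $L^{\infty}(\Omega)$ to $A,B,A',B'$, where $\Omega \subset \R^{2}$ is open. Assume that $\partial_{1}A_{n} + \partial_{2}B_{n}$ and $\partial_{1}A_{n}' + \partial_{2}B_{n}'$ are measures whose total variations are locally bounded, uniformly in $n$. Then $A_{n}B_{n}' - B_{n}A_{n}' \to AB' - BA'$ weak-$*$. \end{thm}

\section{Main technical proposition}

For $K \leq d$, write $\pi_{\theta}(x) := (f_{x}(\theta),\dots,f_{x}^{(K - 1)}(\theta)) \in \R^{K}$. In this section we prove the following estimate.

\begin{proposition}\label{prop:main} Let $s,\epsilon \in (0,1)$ and $K \in \N$. Let $M$ be an integer which is large enough in terms of $s,\epsilon,K$ only. Then, for every $d \geq K$ and every non-degenerate curve in $\R^{d}$, there are $\eta,\delta_{0} > 0$ with the following property. Let $\delta \leq \delta_{0}$, and assume:
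\begin{enumerate}
\item $\mu$ is the uniform probability measure on $Y \subset [0,1]^{d}$, where $|Y| \leq \delta^{-M}$, and $\mu(B(x,r)) \leq \delta^{-\eta}r^{M}$ for $r \geq \delta$;
\item $\nu$ is a probability measure on $[0,1]$, and $\nu(B(\theta,r)) \leq \delta^{-\eta}r^{s}$ for $r \geq \delta$;
\item $G \subset Y \times [0,1]$ is a Borel set with $(\mu \times \nu)(G) \geq \delta^{\eta}$.
\end{enumerate}
Then $|\pi_{\theta}(G^{\theta})|_{\delta} \geq \delta^{\epsilon - K}$ for some $\theta$. \end{proposition}

\subsection{A counter assumption, and reduction to three lemmas}
Suppose that the proposition fails for infinitely many $M$. For each of them there is a curve, in some dimension $d = d(M)$, and a sequence of counterexamples with $\delta,\eta \to 0$. By Lemma \ref{l:uniform}, we may assume that it is a uniform configuration at level $0$. Its branching function and profile depend on $M$, and satisfy
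\begin{equation}\label{eq:data} F(g) \geq sg, \qquad \psi(t,0) \geq Mt, \qquad 0 \leq h \leq M, \qquad t,g \in [0,1]. \end{equation}
The limit $\delta \to 0$ is always taken with $M$ fixed. Only afterwards do we let $M \to \infty$.

\subsubsection{Choice of the level $a$}
Define the admissible function
\[ h^{\flat}(\bt) := h(t_{0},\dots,t_{K - 1},0,\dots,0), \]
and put $\Phi_{M}(t) := h^{\flat}(t,\dots,t)$. Then $\Phi_{M}$ is $K$-Lipschitz and $\Phi_{M}(0) = 0$. The counter assumption gives $\Phi_{M}(1) \leq K - \epsilon$. Restricting $M$ to a subsequence, we may assume that $\Phi_{M} \to \Phi$ uniformly on $[0,1]$. The set
\[ T := \{t \in (0,1) : \Phi'(t) < K\} \]
has positive measure. Fix a density point $a \in (0,1)$ of $T$. Note that $a$ is independent of $M$.

\subsubsection{Good scales}
Put $\kappa := s/4$, and define
\begin{align*} E &:= \{g \in (0,1) : F'(g) \geq \kappa\},\\ \mathcal{S} &:= \{g \in (0,1) : F(r) - F(g) \geq \tfrac{s}{2}(r - g) \text{ for all } r \in [g,1]\}. \end{align*}
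Since $F' \leq \kappa + \mathbf{1}_{E}$ almost everywhere,
\begin{equation}\label{eq:E} |E \cap [\kappa g,g]| \geq \tfrac{s}{2}g \quad (0 < g \leq 1), \qquad |E \cap [g,r]| \geq \kappa(r - g) \quad (g \in \mathcal{S}, \, g \leq r \leq 1). \end{equation}
Moreover,
\begin{equation}\label{eq:S} \mathcal{S} \cap [b,2b/s] \neq \emptyset, \qquad 0 < b < s/2. \end{equation}
Indeed, a minimiser $g$ of $F(r) - sr/2$ on $[b,1]$ satisfies $sg/2 \leq F(b) \leq b$, and lies in $\mathcal{S}$.

\subsubsection{Pieces}
Write $u_{y,\theta} := a - V_{y,\theta}$. This function is convex and non-increasing, or identically $-\infty$. It measures how far $|f_{y}|$ exceeds $\delta^{a}$ on intervals around $\theta$.

\begin{definition}[Piece] Let $g \in \mathcal{S}$, $0 < L \leq a$ and $g/2 \leq \Delta \leq g$. A \emph{piece} with parameters $(g,L,\Delta)$ consists of a non-empty set $Z \subset Y$ and an interval $I$ of length $\delta^{g}$ such that:
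\begin{itemize}
\item[(P1)] $\nu(G_{x} \cap I) \gtrapprox \delta^{F(g)}$ for $x \in Z$;
\item[(P2)] $u_{y,\theta}(g/2) \leq L$ for $y \in Z - Z$ and $\theta \in I$;
\item[(P3)] $u_{y,\theta}(g) + \Delta n^{-}_{y,\theta}(g) \leq L$ for those $y \in Z - Z$ and $\theta \in I$ with $u_{y,\theta}(g) > 0$.
\end{itemize}
Its \emph{size} is the number $H$ such that $\approx \delta^{-H}$ translates of $B_{\theta}(\bp(a,g))$ are needed to cover $Z$. By \eqref{eq:boxes}, this is independent of $\theta \in I$. \end{definition}

We may replace $Z$ by a maximal subset in which no two points differ by an element of $B_{\theta}(\bp(a,g))$. This does not change $H$, and we then call the piece \emph{separated}. In a separated piece, the covering number of any subset of $Z$ is comparable to its cardinality.

Condition (P2) says that
\begin{equation}\label{eq:coeff} \val (f_{y}^{(j)}(\theta)) \geq a - L - jg/2, \qquad y \in Z - Z, \, \theta \in I. \end{equation}
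So only the coordinates with $jg < 2L$ contribute to $H$. If also $u_{y,\theta}(g) \leq L'$ on $Z - Z$, with $L' \geq 0$, then each of them contributes at most $L'$, and
\begin{equation}\label{eq:trivial} H \leq L'(2L/g + 1). \end{equation}
This always holds with $L' = L$.

For $0 < \ell \leq a$, define
\[ \Lambda(\ell) := \sup \limsup \frac{\Delta H}{L^{2}}. \]
The supremum is over all sequences of pieces for which $M \to \infty$, $g \to 0$, and $L$ converges to a number in $(0,\ell]$; we set $\sup \emptyset = 0$. The function $\Lambda$ is non-decreasing, and $\Lambda \leq 2$ by \eqref{eq:trivial}. We will prove three facts about it.

\begin{lemma}\label{l:large} $\Lambda(a) > 0$. \end{lemma}

\begin{lemma}\label{l:split} $\Lambda(\ell) \leq \Lambda(8\ell/(8 + s))$ for $0 < \ell \leq a$. \end{lemma}

\begin{lemma}\label{l:small} $\Lambda(\ell) \to 0$ as $\ell \to 0$. \end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main} assuming the lemmas] Iterating Lemma \ref{l:split} and applying Lemma \ref{l:small}, we find $\Lambda(a) = 0$. This contradicts Lemma \ref{l:large}. \end{proof}

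\subsection{Proof of Lemma \ref{l:large}}
In this subsection, the constants implicit in $\lesssim$ depend only on $s$. For $g > 0$, define
\[ P(g) := \int_{0}^{a} w_{1}(t,g) \, dt. \]

\begin{claim}\label{c:decay} $P(g) \lesssim M^{3/2}g^{-1/2}$ for almost every $g \in (0,1)$. \end{claim}

\begin{proof} All the $q_{j}$ vanish when $t < 0 < g$. Taking $\chi_{j} = j$ in \eqref{eq:kinetic} gives $\partial_{g}w_{1} + \partial_{t}w_{2} \leq 0$. Multiplying by the non-negative Lipschitz function $M - \psi$, we also get
\[ \partial_{g}[(M - \psi)w_{1}] + \partial_{t}[(M - \psi)w_{2}] \leq -(w_{0}w_{2} - w_{1}^{2}). \]
Here $w_{0}w_{2} - w_{1}^{2} \geq 0$ by Cauchy--Schwarz. Integrate both inequalities in $t$ against non-increasing approximations of $\mathbf{1}_{(-\infty,a)}$. The terms containing $\partial_{t}$ contribute non-negatively. The first inequality then shows that $P$ is non-increasing outside a null set. The second shows that, for almost every $g$,
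\begin{equation}\label{eq:bony} \int_{g}^{1} \int_{0}^{a} (w_{0}w_{2} - w_{1}^{2})(t,r) \, dt \, dr \leq MP(g). \end{equation}

At almost every $(t,r)$ with $r \in E$, Lemma \ref{l:sorted} implies
\begin{equation}\label{eq:moments} w_{1}^{2} \leq 3(w_{0}w_{2} - w_{1}^{2}) \quad \text{and} \quad w_{1} \leq w_{0}^{2}/\kappa. \end{equation}
To see this, assume $w_{0} > 0$. The sequence $q_{j}/w_{0}$ is non-increasing, so it is a mixture of uniform distributions on sets $\{0,\dots,N\}$. Such a distribution has mean $N/2$ and second moment at least $N^{2}/3$. Jensen's inequality gives $w_{0}w_{2} \geq \frac{4}{3}w_{1}^{2}$. Next, if $N$ is the last index with $q_{N} > 0$, then $q_{j} \geq \kappa$ for $j < N$. So $N \leq w_{0}/\kappa$, while $w_{1} \leq Nw_{0}$.

Now $\int_{0}^{a} w_{0} \, dt = \psi(a,r) \leq M$. By H\"older's inequality and \eqref{eq:moments}, for almost every $r \in E$,
\[ P(r)^{3} \leq \Big( \int_{0}^{a} w_{1}^{1/2} \, dt \Big)^{2} \int_{0}^{a} w_{1}^{2} \, dt \lesssim M^{2}\int_{0}^{a} (w_{0}w_{2} - w_{1}^{2}) \, dt. \]
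Integrate over $E \cap [\kappa g,g]$, and use \eqref{eq:E} and \eqref{eq:bony}. This yields $gP(g)^{3} \lesssim M^{3}P(\kappa g)$ for almost every $g$. The number $P_{*} := \operatorname{ess\,sup}_{0 < g < 1} g^{1/2}P(g) \leq d^{2}$ therefore satisfies $P_{*}^{3} \lesssim M^{3}P_{*}$, and the claim follows. \end{proof}

By \eqref{eq:data} and the claim,
\[ a\psi(a,g) \geq \int_{0}^{a} \psi(t,g) \, dt = \int_{0}^{a} \psi(t,0) \, dt - \int_{0}^{g} P(r) \, dr \geq \tfrac{1}{2}Ma^{2} - O(M^{3/2}g^{1/2}). \]
Let $c = c(a,s) > 0$ be small, and use \eqref{eq:S} to choose $g \in \mathcal{S} \cap [c/M,2c/(sM)]$. Then $\psi(a,g) \geq Ma/4$.

Choose an interval $I$ of length $\delta^{g}$ with $(\mu \times \nu)(G \cap (Y \times I)) \gtrapprox \delta^{F(g)}$. Let $Z$ consist of those $x$ for which $\nu(G_{x} \cap I)$ is at least half of its average. Then (P1) holds. Conditions (P2) and (P3) hold with $L = a$ and $\Delta = g$, because $u_{y,\theta}$ is convex and at most $a$. Finally, $\mu(Z \cap G^{\theta}) \gtrapprox 1$ for some $\theta \in I$, so \eqref{eq:profile} gives $H \geq \psi(a,g)$. Letting $M \to \infty$, we obtain $\Lambda(a) \geq c/(4a)$. \qed

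\subsection{Proof of Lemma \ref{l:split}}

\begin{claim}\label{c:split} Let $m_{0} \in \N$, and consider a piece of size $H$ with parameters $(g,L,\Delta)$, where $g < s/4$. Then there are $g' \leq 4g/s$, $\lambda \in [1,8/s]$, and pieces of sizes $H_{m}$ with parameters $(g',L_{m},\Delta_{m})$, $1 \leq m \leq m_{0}$, such that
\[ H \leq \sum_{m = 1}^{m_{0}} H_{m} + L_{m_{0} + 1}(2L/g + 1). \]
Here
\[ L_{m} := \frac{\lambda L}{\lambda + m - 1} \quad \text{and} \quad \Delta_{m} := \lambda\Delta + \frac{\lambda \Delta}{\lambda + m - 1}. \] \end{claim}

\begin{proof} We may assume that the piece $(Z,I)$ is separated. By \eqref{eq:S}, choose $g' \in \mathcal{S} \cap [2g,4g/s]$, and put $\lambda := (g' - g)/\Delta$. Then $\lambda \in [1,8/s]$ and $g'/2 \leq \Delta_{m} \leq g'$.

Let $\mathcal{J}$ be the intervals of a $\delta^{g'}$-grid which meet $\Theta \cap I$. Thus $|\mathcal{J}| \lessapprox N := \delta^{F(g) - F(g')}$. Call $J \in \mathcal{J}$ \emph{heavy} for $x \in Z$ if
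\[ \nu(G_{x} \cap J) \geq \frac{\nu(G_{x} \cap I)}{2|\mathcal{J}|}. \]
The right-hand side is $\gtrapprox \delta^{F(g')}$, and each $x$ has $\gtrapprox N$ heavy intervals. Since $g \in \mathcal{S}$, a ball of radius $\delta^{g + \tau}$ meets $\lessapprox \delta^{s\tau/2}N$ intervals of $\mathcal{J}$, for each fixed small $\tau > 0$. Let $\tau \to 0$ sufficiently slowly as $\delta \to 0$. Then each $x$ has $\gtrapprox N^{m_{0}}$ tuples of $m_{0}$ heavy intervals with mutual distances at least $\delta^{g + \tau} \approx \delta^{g}$. By pigeonholing, one such tuple $(I_{1},\dots,I_{m_{0}})$ works for all $x$ in a set $Z_{1} \subset Z$ with $|Z_{1}| \approx \delta^{-H}$.

Fix $\theta_{m} \in I_{m} \cap I$. Given $Z_{m}$, cover it by a minimal number $\approx \delta^{-H_{m}}$ of translates of $B_{\theta_{m}}(\bp(a,g'))$. Let $Z_{m + 1}$ be its largest intersection with one of them. Then
\begin{equation}\label{eq:chain} |Z_{m_{0} + 1}| \gtrapprox \delta^{-H + H_{1} + \dots + H_{m_{0}}}. \end{equation}

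We check that $(Z_{m},I_{m})$ is a piece. Condition (P1) is clear. By \eqref{eq:sameV}, it suffices to check the others at $\theta_{m}$. Let $y \in Z_{m} - Z_{m}$, and put $b := u_{y,\theta_{1}}(g)$. This is also the value of each $u_{y,\theta_{i}}(g)$. If $b \leq 0$, there is nothing to prove, because $g'/2 \geq g$. So assume $b > 0$.

For $i < m$ we have $u_{y,\theta_{i}}(g') \leq 0$. Convexity gives $n^{+}_{y,\theta_{i}}(g) \geq b/(\lambda\Delta)$. By Lemma \ref{l:roots} and (P3),
\begin{equation}\label{eq:key} b \cdot \frac{\lambda + m - 1}{\lambda} + \Delta n_{y,\theta_{m}}^{+}(g) \leq L. \end{equation}
In particular $u_{y,\theta_{m}}(g'/2) \leq b \leq L_{m}$, which is (P2). Put $n := n^{-}_{y,\theta_{m}}(g')$. By convexity again,
\[ n_{y,\theta_{m}}^{+}(g) \geq n \quad \text{and} \quad b \geq u_{y,\theta_{m}}(g') + \lambda\Delta n. \]
Substituting in \eqref{eq:key} gives $u_{y,\theta_{m}}(g') + \Delta_{m}n \leq L_{m}$, which is (P3).

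For $m = m_{0} + 1$, inequality \eqref{eq:key} holds without its second term. So $u_{y,\theta_{1}}(g) \leq L_{m_{0} + 1}$ on $Z_{m_{0} + 1} - Z_{m_{0} + 1}$. Apply \eqref{eq:trivial} to the separated piece $(Z_{m_{0} + 1},I)$, and compare with \eqref{eq:chain}. \end{proof}

The parameters in the claim conserve the quantity $L^{2}/\Delta$. Namely,
\[ \frac{L_{m}^{2}}{\Delta_{m}} = p_{m}\frac{L^{2}}{\Delta}, \qquad p_{m} := \frac{\lambda}{(\lambda + m - 1)(\lambda + m)}, \qquad \sum_{m \geq 1} p_{m} = 1. \]
Therefore
\[ \frac{\Delta H}{L^{2}} \leq \sum_{m = 1}^{m_{0}} p_{m}\frac{\Delta_{m}H_{m}}{L_{m}^{2}} + \frac{\lambda}{\lambda + m_{0}}\Big(2 + \frac{g}{L}\Big). \]
Apply this along a sequence in the definition of $\Lambda(\ell)$, passing to a subsequence on which the left-hand side tends to its upper limit and $\lambda$ converges. We have $p_{1} \leq \frac{1}{2}$, and $L_{m} \leq 8L/(8 + s)$ for $m \geq 2$. Since $\Lambda$ is non-decreasing,
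\[ \Lambda(\ell) \leq \tfrac{1}{2}\Lambda(\ell) + \tfrac{1}{2}\Lambda\Big(\frac{8\ell}{8 + s}\Big) + \frac{16}{sm_{0}}. \]
Let $m_{0} \to \infty$. \qed

\subsection{Proof of Lemma \ref{l:small}}
Consider a sequence of separated pieces with $M \to \infty$, $g \to 0$ and $L \to \ell > 0$. We will show that
\begin{equation}\label{eq:goal} \limsup gH \leq 2\ell \, |[a - \ell,a] \setminus T|. \end{equation}
This suffices, because $\Delta \leq g$ and $a$ is a density point of $T$. We may assume that $gH$ converges, and pass to subsequences freely.

\subsubsection{The profile of a piece}
By (P1), the set $G \cap (Z \times I)$ is a configuration at level $g$, with $Z$ in place of $Y$. Make it uniform. Let $\tilde{h}$ be its profile, and let $\tilde{\psi},\tilde{q}_{j}$ be the associated functions. Since the piece is separated, $\tilde{\psi}(a,g) = H$.

On $\Omega := (0,a) \times (0,1)$ we use the variables $(t,\tau)$, and write $r := (1 + \tau)g$. For a continuous function $\chi$ of one variable $v$, define
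\[ W_{\chi}(t,\tau) := g\sum_{j} \chi(jg)\tilde{q}_{j}(t,r), \qquad W := W_{1}. \]
By \eqref{eq:coeff}, $\tilde{h}$ is independent of $t_{j}$ in the range $t_{j} \leq a - L - jg/2$. On $\Omega$, it follows that $\tilde{q}_{j} = 0$ if $jg \geq 2L$, or if $t < a - L$. Hence only the values of $\chi$ on $[0,2]$ matter, and
\begin{equation}\label{eq:W} 0 \leq W \leq (2L + g)\mathbf{1}_{[a - L,a]}(t). \end{equation}
For the same reason, $\tilde{\psi}(a,g) - \tilde{\psi}(a,r) \leq \sum_{jg < 2} j\tau g$. Thus, for almost every $\tau$,
\begin{equation}\label{eq:HW} gH \leq \int_{0}^{a} W(t,\tau) \, dt + O(\tau), \end{equation}
with an absolute implicit constant.

\subsubsection{Strong convergence}

\begin{claim}\label{c:strong} Along a subsequence, $W$ converges in $L^{2}(\Omega)$ to a function $\bar{W}$. \end{claim}

\begin{proof} Write $W_{\chi} = \int \chi \, d\omega$, where the measure $\omega = \omega_{t,\tau}$ on $[0,2]$ has mass $g\tilde{q}_{j}$ at $jg$. Take a weak-$*$ limit of the step functions $\sum_{j} \tilde{q}_{j}\mathbf{1}_{[jg,jg + g)}(v)$. This gives measures $\bar{\omega}_{t,\tau}$ on $[0,2]$ with density at most $1$, such that $W_{\chi} \to \int \chi \, d\bar{\omega}$ weak-$*$ for every continuous $\chi$. Let $\bar{W}$ be the limit of $W$.

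Put $R_{\chi} := \partial_{\tau}W_{\chi} + \partial_{t}W_{v\chi}$. By \eqref{eq:kinetic}, $R_{v}$ is a non-positive measure, and $|R_{\chi}| \leq \operatorname{Lip}(\chi)|R_{v}|$. The functions $W_{v}$ and $W_{v^{2}}$ are bounded by an absolute constant. Testing against cut-off functions, we see that $R_{v}$, and hence $R_{\chi}$, has locally bounded mass, uniformly along the sequence.

Apply Theorem \ref{thm:divcurl} to the pairs $(W_{\chi},W_{v\chi})$, where $\chi$ is Lipschitz and agrees with a polynomial on $[0,2]$. We obtain
\begin{equation}\label{eq:quadratic} \iint b(v,v') \, d\omega \, d\omega \to \iint b(v,v') \, d\bar{\omega} \, d\bar{\omega} \quad \text{weak-$*$} \end{equation}
whenever $b$ is a polynomial divisible by $v' - v$. By uniform approximation, \eqref{eq:quadratic} holds for every continuous $b$ vanishing near the diagonal. The $\zeta$-neighbourhood of the diagonal has mass $O(\zeta + g)$ for both product measures. So \eqref{eq:quadratic} holds for $b = 1$. This says that $W^{2} \to \bar{W}^{2}$ weak-$*$, which implies the claim. \end{proof}

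\subsubsection{Using the deficient coefficients}
Let $j < K$ and $\zeta > 0$. We claim that
\[ \tilde{h}(\bt + \zeta e_{j}) - \tilde{h}(\bt) \leq h^{\flat}(\bt + \zeta e_{j}) - h^{\flat}(\bt). \]
By submodularity, the left-hand side does not decrease when $t_{K},\dots,t_{d - 1}$ are replaced by $0$. As in the proof of Lemma \ref{l:uniform}, it is then a normalised conditional entropy of a random point in a subset of $G^{\theta}$. By \eqref{eq:cover}, this is at most the right-hand side.

Let $q_{j}^{\flat}$ be the functions which Lemma \ref{l:trace} associates with $h^{\flat}$. We have shown that $\tilde{q}_{j} \leq q_{j}^{\flat}$ for $j < K$. Define
\[ D(t,\tau) := \mathbf{1}_{E}(r)\sum_{j < K} (1 - q_{j}^{\flat}(t,r)) = \mathbf{1}_{E}(r)\big(K - \partial_{t}[h^{\flat}(\bp(t,r))]\big). \]
At almost every point where $D > 0$, we have $r \in E$ and $\tilde{q}_{j} < 1$ for some $j < K$. Lemma \ref{l:sorted} then gives $\tilde{q}_{i} = 0$ for $i \geq j + 1/\kappa$, and so $W \leq g(K + 1/\kappa)$. Therefore
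\begin{equation}\label{eq:WD} \|WD\|_{L^{\infty}(\Omega)} \to 0. \end{equation}

We may assume that $\mathbf{1}_{E}((1 + \tau)g)$ converges weak-$*$ to a function $\bar{e}(\tau)$. By \eqref{eq:E}, $\int_{0}^{\tau} \bar{e} \geq \kappa\tau$ for $\tau \in (0,1)$. Also
\[ h^{\flat}(\bp(t,r)) = \Phi_{M}(t) + O(K^{2}g) \to \Phi(t) \]
uniformly on $\Omega$. Integrating by parts in $t$, we see that $D \to \bar{e}(\tau)(K - \Phi'(t))$ weak-$*$. By Claim \ref{c:strong} and \eqref{eq:WD}, the function $\bar{W}$ vanishes almost everywhere on $T \times \{\bar{e} > 0\}$.

It follows from \eqref{eq:W} and \eqref{eq:HW} that
\[ \lim gH \leq 2\ell \, |[a - \ell,a] \setminus T| + O(\tau) \]
for almost every $\tau$ with $\bar{e}(\tau) > 0$. Such values of $\tau$ can be taken arbitrarily small. This proves \eqref{eq:goal} and Lemma \ref{l:small}, and completes the proof of Proposition \ref{prop:main}. \qed

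\section{Fourier estimates and proofs of the theorems}

\subsection{Large values and the proof of Theorem \ref{thm:fourier}}
Let $K := \lceil 2/s \rceil$. Fix an integer $M \geq K$ for which Proposition \ref{prop:main} holds with parameters $s$, $s/4$ and $K$. Put $C(s) := M + 1$.

\begin{proposition}\label{prop:spectrum} For every non-degenerate curve $\Gamma$ in $\R^{d}$ there is $\epsilon > 0$ such that the following holds for all large $R$. If $\sigma$ is a probability measure on $[0,1]$ with $\sigma(B(\theta,r)) \leq R^{\epsilon}r^{s}$ for all $\theta,r$, then the set
\[ \Xi := \Big\{|\xi| \leq R : \Big| \int e(\xi \cdot \Gamma) \, d\sigma \Big| \geq R^{-\epsilon} \Big\} \]
can be covered by $R^{C(s)}$ unit cubes. \end{proposition}

\begin{proof} This is trivial if $d \leq M$. Otherwise, suppose that it fails along a sequence with $\epsilon \to 0$ and $R^{\sqrt{\epsilon}} \to \infty$. Then $\Xi$ contains $\gtrsim R^{M + 1 - d\sqrt{\epsilon}}$ points which are $R^{\sqrt{\epsilon}}$-separated. Take a smallest dyadic cube of side $\delta^{-1} \geq 2$ containing at least $\delta^{-M}$ of them. It contains two points, so $\delta \lesssim R^{-\sqrt{\epsilon}}$ and $R^{\epsilon} \lessapprox 1$.

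Keep exactly $\delta^{-M}$ of the points in this cube, and write them as $\xi_{0} + \delta^{-1}Y$ with $Y \subset [0,1]^{d}$. By minimality, $|Y \cap B(x,r)| \lesssim r^{M}|Y|$ for $r \geq \delta$. Put $d\omega := e(\xi_{0} \cdot \Gamma) \, d\sigma$.

Partition $[0,1]$ into intervals $I$ of length $\sim \delta^{s/2}$. Let $G \subset Y \times [0,1]$ consist of the pairs $(x,\theta)$ such that the interval $I \ni \theta$ satisfies
\[ \sigma(I) \geq \delta^{2s/3} \quad \text{and} \quad \Big| \int_{I} e(\delta^{-1}x \cdot \Gamma) \, d\omega \Big| \geq \tfrac{1}{2}R^{-\epsilon}\sigma(I). \]
The intervals failing the first condition have total mass $O(\delta^{s/6})$. Hence $\sigma(G_{x}) \geq R^{-\epsilon}/4$ for every $x \in Y$. Proposition \ref{prop:main}, with $\nu = \sigma$, provides $\theta$ such that
\begin{equation}\label{eq:many} |\pi_{\theta}(G^{\theta})|_{\delta} \geq \delta^{s/4 - K}. \end{equation}

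Let $I$ be the interval containing $\theta$. For $z \in \R^{K}$, define
\[ \Psi(z) := \int_{I} e\Big(\delta^{-1}\sum_{i = 1}^{K} z_{i}\frac{(\theta' - \theta)^{i}}{i!}\Big) \, d\omega(\theta'). \]
When $z = \pi_{\theta}(x)$, the phase differs from $\delta^{-1}x \cdot (\Gamma(\theta') - \Gamma(\theta))$ by $O(\delta^{-1}|I|^{K + 1}) = O(\delta^{s/2})$. Moving $z$ by $\delta$ also changes the phase by $O(\delta^{s/2})$. So $|\Psi| \gtrapprox \sigma(I)$ on the $\delta$-neighbourhood of $\pi_{\theta}(G^{\theta})$.

On the other hand, fix $z_{2},\dots,z_{K}$. Plancherel's theorem, with a majorant of $\mathbf{1}_{[-C,C]}$ whose Fourier transform is supported in $[-1,1]$, gives
\[ \int_{-C}^{C} |\Psi|^{2} \, dz_{1} \lesssim \int_{I} \sigma(B(\theta',\delta)) \, d\sigma(\theta') \lessapprox \delta^{s}\sigma(I) \leq \delta^{s/3}\sigma(I)^{2}. \]
The neighbourhood thus has measure $\lessapprox \delta^{s/3}$, which contradicts \eqref{eq:many}. \end{proof}

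\begin{proof}[Proof of Theorem \ref{thm:fourier}] For large $R$, the left-hand side of \eqref{eq:fourier} is $\lesssim R^{C(s)} + R^{d - \epsilon p}$. Take $p \geq \max\{1,d/\epsilon\}$. \end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It suffices to treat finitely many functions $f_{1},\dots,f_{d}$. By Frostman's lemma, some compact subset of $A$ supports an $s$-Frostman probability measure $\sigma$. The Wronskian of the analytic functions $f_{i}'$ is not identically zero, so its zeros are isolated. Restrict $\sigma$ to a compact interval of positive measure avoiding them, and renormalise. After an affine change of variable, $\Gamma := (f_{1},\dots,f_{d})$ is a non-degenerate curve on $[0,1]$.

Let $\lambda$ be the $k$-fold convolution power of the push-forward $\Gamma\sigma$, where $2k \geq p$. By Theorem \ref{thm:fourier}, $\int_{|\xi| \leq R} |\hat{\lambda}|^{2} \lesssim R^{C(s)}$. So $\lambda$ has finite $t$-energy for all $0 < t < d - C(s)$. Since $\spt \lambda \subset \prod_{i} kf_{i}(A)$, the product inequality for packing dimension gives
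\[ d - C(s) \leq \Hd \spt \lambda \leq \sum_{i = 1}^{d} \Pd (kf_{i}(A)). \]
This proves \eqref{eq:defect}. \qed

\begin{proof}[Proof of Corollary \ref{cor:shifts}] Given distinct $c_{1},\dots,c_{d}$, choose a component $U$ of $\R \setminus \{-c_{1},\dots,-c_{d}\}$ with $\Hd (A \cap U) > s$. Apply Theorem \ref{thm:main} to the functions $\log |\theta + c_{i}|$ on $U$, and note that the exponential map preserves packing dimension. \end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}
Let $\sigma$ be an $s$-Frostman probability measure with compact support in $A$, where $s \in (0,1)$. Fix $\alpha \in (0,1)$. We show that the exceptional set has dimension at most $\alpha$. Choose integers $n,D,d$ with
\[ n\alpha/2 \geq C(s/2) + 1, \qquad D = 4n, \qquad d \geq 8D/s. \]
Write $\phi_{j} := \partial_{\theta}^{j}\varphi$ and $\phi := (\phi_{1},\dots,\phi_{D})$.

\subsubsection{Localisation}
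None of the determinants $\mathcal{W}_{r} := \det(\partial_{c}^{i}\phi_{j})_{0 \leq i < r, 1 \leq j \leq r}$ vanishes identically. This is clear for $r = 1$. Suppose that $\mathcal{W}_{r} \not\equiv 0$ but $\mathcal{W}_{r + 1} \equiv 0$. On a rectangle where $\mathcal{W}_{r} \neq 0$, there are then analytic functions $b_{j}$ with
\[ \partial_{c}^{i}\phi_{r + 1} = \sum_{j = 1}^{r} b_{j}\partial_{c}^{i}\phi_{j}, \qquad 0 \leq i \leq r. \]
Differentiating these equations in $c$ shows that $\partial_{c}b_{j} = 0$. So the functions $\varphi(\cdot,c)$ locally solve one linear differential equation of order $r + 1$. The determinants $\det(\varphi(\theta_{i},c_{l}))$ of size $r + 2$ then vanish on an open set, and hence everywhere. This contradicts our assumption on $\varphi$.

For all but countably many $c$, the function $\mathcal{W}_{D}(\cdot,c)$ is therefore non-zero somewhere on $\spt \sigma$. By a countable covering argument, we may restrict $\sigma$ and $c$ to a small compact rectangle $U_{0} \times V_{0}$ on which $\mathcal{W}_{D} \neq 0$.

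For $\theta \in U_{0}$ and $z_{1},\dots,z_{D - 1} \in V_{0}$, there is now a linear functional $\mathcal{L}$ of norm $O(1)$ such that
\begin{equation}\label{eq:prony} |\mathcal{L}\phi(\theta,c)| \sim \prod_{l = 1}^{D - 1} |c - z_{l}|, \qquad c \in V_{0}. \end{equation}
Indeed, let $\mathcal{L}y := \det(\phi[z_{1}],\phi[z_{1},z_{2}],\dots,\phi[z_{1},\dots,z_{D - 1}],y)$, where the brackets denote divided differences in $c$. Then use Newton's interpolation formula, and the fact that divided differences of order $i$ are close to $\partial_{c}^{i}\phi/i!$ on a small rectangle.

\subsubsection{A maximal estimate}
Let $\nu$ be an $\alpha$-Frostman probability measure on $V_{0}$. We will find $\epsilon' > 0$, independent of $\nu$, such that
\begin{equation}\label{eq:maximal} \int \Big| \int e(\xi(c)\varphi(\theta,c)) \, d\sigma(\theta) \Big| \, d\nu(c) \lesssim R^{-\epsilon'} \end{equation}
for all Borel functions $\xi \colon V_{0} \to [R,2R]$.

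Let $r_{0} \sim R^{-1/d}$ be dyadic, and start with $\sigma' := \sigma$. While some dyadic interval of length $r_{0}$ has $\sigma'$-mass at least $r_{0}^{2}$, choose a dyadic interval $I$ with $|I| \leq r_{0}$ maximising $\sigma'(I)|I|^{-s/2}$, and remove $\sigma'|_{I}$ from $\sigma'$. The Frostman condition shows that the maximum is attained and $|I| \gtrsim r_{0}^{4/s}$. The process ends, and leaves mass $O(r_{0})$. So it suffices to prove \eqref{eq:maximal} for each removed part, after normalisation.

Fix one part, and put $r := |I|$ and $\theta_{0} := \inf (I \cap U_{0})$. Rescaling $[\theta_{0},\theta_{0} + r]$ to $[0,1]$ gives a probability measure $\bar{\sigma}$. By maximality, it is $(s/2)$-Frostman with an absolute constant. Also $Rr^{D} \gtrsim R^{1/2}$. Define
\[ \Gamma(\theta) := (\theta^{j}/j!)_{j = 1}^{d}, \qquad S(\zeta) := \int e(\zeta \cdot \Gamma) \, d\bar{\sigma}, \qquad \zeta(c) := (\xi(c)r^{j}\phi_{j}(\theta_{0},c))_{j = 1}^{d}. \]
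By Taylor's formula, the modulus of the inner integral in \eqref{eq:maximal} is $|S(\zeta(c))| + O(r_{0})$. Insert unimodular coefficients, change the order of integration, and apply H\"older's inequality with respect to $\bar{\sigma}$. This gives
\begin{equation}\label{eq:holder} \Big( \int |S(\zeta(c))| \, d\nu \Big)^{2n} \leq \int \Big|S\Big(\sum_{i = 1}^{2n} (-1)^{i}\zeta(c_{i})\Big)\Big| \, d\nu^{2n}(c_{1},\dots,c_{2n}). \end{equation}

Call a tuple $(c_{i})$ \emph{spread} if its entries are $R^{-1/(16n)}$-separated. The other tuples have measure $O(R^{-\alpha/(16n)})$. Suppose that the alternating sums of two spread tuples $(c_{i})$ and $(c_{i}')$ lie in the same unit cube. Then
\[ \Big| \sum_{i} (-1)^{i}\Big(\frac{\xi(c_{i})}{R}\phi(\theta_{0},c_{i}) - \frac{\xi(c_{i}')}{R}\phi(\theta_{0},c_{i}')\Big) \Big| \lesssim R^{-1/2}. \]
Fix $i$, and apply the functional from \eqref{eq:prony} whose zeros are the other $4n - 1$ points. We get
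\[ \prod_{l \neq i} |c_{i} - c_{l}| \prod_{l} |c_{i} - c_{l}'| \lesssim R^{-1/2}. \]
All factors but one are $\gtrsim R^{-1/(16n)}$, so $\min_{l} |c_{i} - c_{l}'| \lesssim R^{-1/4}$. Hence the spread tuples whose sum lies in a given unit cube have measure $O(R^{-n\alpha/2})$.

For large $R$, the sums in \eqref{eq:holder} have norm at most $R$. By Proposition \ref{prop:spectrum} with exponent $s/2$, the right-hand side of \eqref{eq:holder} is
\[ \lesssim R^{-\epsilon} + R^{-\alpha/(16n)} + R^{C(s/2) - n\alpha/2}. \]
This proves \eqref{eq:maximal}.

Choose $\xi(c)$ to nearly maximise the inner integral, and sum over $R \in 2^{\N}$. It follows that, for $\nu$-almost every $c$, the Fourier transform of $\varphi(\cdot,c)\sigma$ is $O_{c}(|\xi|^{-\epsilon'/2})$. The Borel set where this fails supports no $\alpha$-Frostman measure, so it has dimension at most $\alpha$. Finally, a high convolution power of a measure with polynomial Fourier decay has a continuous density, and its support contains an interval. \qed

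\subsection{Sharpness}\label{s:examples}

\begin{example} Let $c_{i} \in [1,2]$ be distinct, and let $b_{i} \geq 0$ with $b := \sum_{i} b_{i} < 1$. Choose disjoint sets $\mathcal{N}_{i} \subset \N$ with natural densities $b_{i}$, whose union has density $b$. Let $A$ consist of those $\theta \in [0,1]$ for which
\[ \dist(\log(\theta + c_{i}),2^{-n^{2} - 3}\Z) \leq 2^{-(n + 1)^{2}}, \qquad i \in \N, \, n \in \mathcal{N}_{i}. \]
For $n \in \mathcal{N}_{i}$, every dyadic interval of length $2^{-n^{2}}$ contains one of length $2^{-(n + 1)^{2}}$ on which this condition holds. The other values of $n$ impose nothing. By the mass distribution principle, $\Hd A \geq 1 - b$.

On the other hand, for $n \in \mathcal{N}_{i}$, the part of $k\log(A + c_{i})$ in an interval of length $2^{-n^{2}}$ is covered by $O(k)$ intervals of length $2^{-(n + 1)^{2}}$. So its upper box dimension is at most $1 - b_{i}$, and $\log(\theta + c_{i})$ has defect at least $b_{i}$. \end{example}

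\begin{example} Let $(c_{n})$ be dense in $[1,2]$, and let $N_{n}$ increase rapidly. The set
\[ A := \{\theta \in [0,1] : \dist(\log(\theta + c_{n}),N_{n}^{-1}\Z) \leq N_{n}^{-2} \text{ for all } n\} \]
has Hausdorff dimension $\frac{1}{2}$; compare \cite[Example 4.6]{Fa}. If $c \in [1,2]$ and $|c - c_{n}| < N_{n}^{-2}$ infinitely often, then $\Hd (A + c)^{(k)} \leq \frac{1}{2}$ for every $k$. Such $c$ form a residual subset of $[1,2]$. So Corollary \ref{cor:shifts} fails for Hausdorff dimension, and the exceptional set in Theorem \ref{thm:decay} can be uncountable. \end{example}

\end{document}
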